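\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TS}{\mathcal{T}_{\rm S}}
\newcommand{\NS}{\mathcal{N}_{\rm S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Constant-Accuracy Block Elimination for Directed Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

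\begin{abstract}
We give a short proof, with better bounds, of the reduction from solving Eulerian Laplacian systems to Eulerian sparsification in [Peng-Song STOC'22]. Suppose that a graph with $n$ vertices and $m$ edges can be sparsified to $\NS(n)$ edges, with constant error, in time $\TS(m,n)$. Then after $O(\TS(m,n)+\TS(\NS(n),n))$ preprocessing, each system can be solved to relative accuracy $\eps$ in time
\[
O\big((m+\NS(n))\log(2/\eps)\big).
\]
The term $m$ pays for multiplying by the input matrix. The earlier algorithm incurs this cost too, although its stated bound omits it. Our analysis lets the error grow by a constant factor in every elimination step, and resets it by Richardson iteration after a constant number of steps. Apart from the sparsifier, the only outside result it uses is the existence of explicit constant-degree expanders.
\end{abstract}

\section{Introduction}

Many quantities attached to a random walk on a directed graph, such as stationary distributions, hitting times and PageRank vectors, are solutions of linear systems in directed Laplacians. These systems reduce to the Eulerian case, where each vertex has equal in- and out-degree~\cite{CKPPSV16}. Eulerian systems can be solved in almost-linear~\cite{CKPPRSV17} and even nearly-linear time~\cite{CKKPPRS18}. Peng and Song~\cite{PS22} showed that block elimination solves them with only a small overhead over sparsification.

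The difficulty in these analyses is that eliminating vertices from a directed graph can enlarge the norm in which errors are measured. Peng and Song control this within one block by using augmented matrices and a perturbation theorem for Schur complements. Across blocks, they use a norm assembled from the whole elimination sequence. In this paper we show that neither device is needed, because the graph shrinks fast enough to pay for removing the error by iteration. Let $\TS$ and $\NS$ be the running time and output size of a constant-error Eulerian sparsifier (Section~\ref{sec:oracle}). We prove:

\begin{theorem}\label{thm:main}
A strongly connected Eulerian Laplacian $L\in\mathbb{R}^{n\times n}$ with $m$ nonzero entries can be preprocessed in time $O(\TS(m,n)+\TS(\NS(n),n))$ so that the following holds with high probability. For every $b\perp\one$ and every $\eps\in(0,1)$, we can compute in time $O((m+\NS(n))\log(2/\eps))$ a vector $x$ with
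\[
\nm{x-L^\dagger b}{U}\le\eps\,\nm{L^\dagger b}{U},\qquad U=(L+L\tp)/2 .
\]
\end{theorem}

Theorem~1.1 of~\cite{PS22} gives the same guarantee with preprocessing time $O(\TS(m,n))+\tilde O(\TS(\NS(n),n)\log n)$, where $\tilde O$ hides $\log\log n$ factors. Its stated query time is $O(\NS(n)\log n\log(n/\eps))$. That count leaves out the product with $L$ in each of the outer iterations, so the query time actually established there is $O((m+\NS(n)\log n)\log(n/\eps))$. Theorem~\ref{thm:main} improves on this bound and on the preprocessing bound. It also implies the query time as printed whenever $m=O(\NS(n)\log n)$. We do not claim the printed time for dense graphs: Appendix~\ref{sec:dense} shows that no query routine built from linear operations, including that of~\cite{PS22}, can achieve it.

The proof occupies Sections~\ref{sec:solvers}, \ref{sec:step} and~\ref{sec:solver}. It uses no eigenvalue bounds for $L$, no patching of degrees, and no randomness outside the sparsifier. The price is in the hidden constants, which are absolute but far too large for practical use.

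\subsection{Related Works}

Our elimination step is the partial block elimination of~\cite{KLPSS16,PS22}, which comes from the squaring identity of Peng and Spielman~\cite{PSp14}. Eliminating diagonally dominant blocks of Eulerian graphs, and replacing the resulting bicliques by sparse graphs with the same degrees, goes back to~\cite{CKKPPRS18}. Our notions of approximation and of approximate solver are those of~\cite{CKPPRSV17}. So is the idea of periodically resetting an exponentially growing error by Richardson iteration, which in multigrid terms gives a W-cycle (see also~\cite{AV89}).

The closest algorithm to ours is the derandomization of~\cite{PS22} by Kyng, Meierhans and Probst Gutenberg~\cite{KMP22}. They choose blocks deterministically, sparsify bicliques with expanders, let the edge count grow over many eliminations, and then sparsify globally and branch. We follow this architecture. They work with crude deterministic sparsifiers, spend $O(\log\log n)$ squarings on a block, and obtain time $m^{1+o(1)}$. What we add is a direct analysis of one step (Lemmas~\ref{lem:exact} and~\ref{lem:step}) and a way to finish a block after constantly many squarings (Lemma~\ref{lem:coupling}(ii)). Together these make every parameter a constant.

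Sparsifying products with expanders is due to Rozenman and Vadhan~\cite{RV05}, and weighted versions appear in~\cite{KLPSS16,KMP22}. Our version handles the weights with Walker's alias method~\cite{Wal77,Vos91}. Its analysis is the usual tensorization argument for maximal correlation~\cite{Wit75}.

Eulerian sparsifiers have improved considerably since~\cite{PS22}; see~\cite{JSSTZ25,PSZZ26}. That work is complementary to the reduction studied here, and we combine the two in Corollary~\ref{cor:linear}.

\section{Preliminary}

\subsection{Notations}

\textbf{Graphs:} A graph is a nonnegative matrix $A$, where $A_{uv}$ is the weight of the edge $u\to v$. Loops are allowed, and graphs need not be connected. The \emph{size} of a graph is its number of vertices plus its number of edges. For a vertex set $F$ we write $A(u,F)=\sum_{v\in F}A_{uv}$ and $A(F,v)=\sum_{u\in F}A_{uv}$, and similarly for probability distributions. The indicator vector of $F$ is $\one_F$. As in~\cite{PS22}, arithmetic is exact.

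\medskip\noindent
\textbf{Eulerian Laplacians:} A graph is \emph{Eulerian} if $A\one=A\tp\one$. We call this vector $d$ and put $D=\Diag(d)$ and $L=D-A$. Loops count towards $d$ but do not affect $L$. We abbreviate the seminorm of $(L+L\tp)/2$ as
\begin{equation}\label{eq:energy}
\nm{x}{L}^2=x\tp Lx=\tfrac12\sum_{u,v}A_{uv}(x_u-x_v)^2 .
\end{equation}
By~\eqref{eq:energy}, both $\ker L$ and $\ker L\tp$ equal $\{x:\nm{x}{L}=0\}$. The image of $L$ is therefore the orthogonal complement of this space.

\subsection{Sparsification}\label{sec:oracle}

\begin{definition}[\cite{CKPPRSV17}]
For Eulerian Laplacians $L,L'$ on the same vertices, $L'$ is a \emph{$\delta$-approximation} of $L$ if $|y\tp(L'-L)x|\le\delta\nm{x}{L}\nm{y}{L}$ for all $x,y$.
\end{definition}

We are given an oracle $\textsc{Sparsify}(L,\delta)$. On an Eulerian Laplacian with $n$ vertices and $m$ edges it runs in time $\TS(m,n,\delta)\ge m$. It returns an Eulerian Laplacian with at most $\NS(n,\delta)$ edges, where $\NS(n,\delta)\ge n$. The output is a $\delta$-approximation of $L$ except with probability $n^{-c}$, for any desired constant $c$. This is the oracle of~\cite{PS22} restricted to Eulerian inputs, and as there it accepts arbitrary weights.

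In~\cite{PS22} the two bounds are nearly linear in $m,n$ and polynomial in $1/\delta$. We use only the following features of such bounds. They are nondecreasing in $m$ and $n$. Scaling $m$ or $\delta$ by a constant changes them by a constant factor, so we drop a constant $\delta$ from the notation (\cite{PS22} write $\delta=1$). Finally, for $1/n\le\lambda\le1$,
\begin{equation}\label{eq:growth}
\NS(\lambda n)=O(\lambda\,\NS(n)),\qquad \TS(\lambda m,\lambda n)=O(\lambda\,\TS(m,n)).
\end{equation}

We also use the Margulis expanders.

\begin{fact}[{\cite{GG81}; see \cite[Theorem 8.2]{HLW06}}]\label{fact:expander}
For every $k\ge1$ one can construct in $O(k^2)$ time an $8$-regular undirected multigraph on $k^2$ vertices whose adjacency matrix has norm at most $5\sqrt2<8$ on the vectors orthogonal to $\one$.
\end{fact}

\subsection{Solvers with Constant Error}\label{sec:solvers}

\begin{definition}
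A linear map $Z$ is an \emph{$\eta$-solver} for $L$ if $\nm{x-ZLx}{L}\le\eta\nm{x}{L}$ for all $x$.
\end{definition}

For example, $L^\dagger$ is a $0$-solver. Isolated vertices can be deleted freely, since a solver for the remaining graph extends by zeros. The next two lemmas are standard~\cite{CKPPRSV17}.

\begin{lemma}[Richardson iteration]\label{lem:rich}
Let $Z$ be an $\eta$-solver for $L$, and put $x_0=0$ and $x_{i+1}=x_i+Z(b-Lx_i)$. Then $b\mapsto x_k$ is an $\eta^k$-solver for $L$.
\end{lemma}
\begin{proof}
If $b=Lx$, then $x-x_{i+1}=(I-ZL)(x-x_i)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $L'$ is a $\delta$-approximation of $L$ with $\delta\le1/2$, then every $\eta$-solver $Z$ for $L'$ is a $(4\eta+2\delta)$-solver for $L$.
\end{lemma}
\begin{proof}
We have $\frac12\nm{x}{L}^2\le\nm{x}{L'}^2\le\frac32\nm{x}{L}^2$ for all $x$. So $L$ and $L'$ have the same kernel, and hence the same image. Given $x$, choose $x'$ with $L'x'=Lx$ and let $e=x'-x$. Then
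\[
\tfrac12\nm{e}{L}^2\le e\tp L'e=e\tp(L-L')x\le\delta\nm{e}{L}\nm{x}{L},
\]
so $\nm{e}{L}\le2\delta\nm{x}{L}$ and $\nm{x'}{L}\le2\nm{x}{L}$. Therefore
\[
\nm{x-ZLx}{L}\le\nm{e}{L}+\nm{x'-ZL'x'}{L}\le2\delta\nm{x}{L}+\sqrt3\,\eta\nm{x'}{L}\le(2\delta+4\eta)\nm{x}{L}.\qedhere
\]
\end{proof}

\section{Overview}

To eliminate a vertex $w$, we pair its incoming weight with its outgoing weight and replace each path $u\to w\to v$ by an edge $u\to v$. Gaussian elimination pairs them independently, which creates a biclique. Any other pairing also keeps the graph Eulerian. We will use sparse pairings in which $u$ and $v$ have correlation at most a constant $\delta$.

An independent set can be eliminated all at once. For any other set $F$, we can still eliminate \emph{half} of each vertex in $F$. In both cases a solver for the new graph gives a solver for the old one, with the error multiplied by at most $12$ (Section~\ref{sec:step}).

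Suppose the vertices of $F$ have at most a fraction $\rho$ of their weight inside $F$. A half-elimination replaces $\rho$ by $\rho^2$. Starting from $\rho=1/2$, after $K$ steps we reach $\rho=\delta/2$, where $\delta=2^{1-2^K}$. At that point we can afford never to pair two vertices of $F$ with each other. So one more step makes $F$ independent, and a last step removes it. These $K+2$ steps form a \emph{round}, which removes at least $1/16$ of the vertices.

After $O(K)$ rounds the number of vertices has dropped by a factor $r^2$, where $r=2^K$. We solve the small system to error $\delta$ with $r$ recursive calls, whose total cost is thus only a $1/r$ fraction of the current one. On the way back the error grows to $12^{O(K^2)}\delta$. As $\delta$ is doubly exponentially small in $K$, this is below $1/2$ for a large enough constant $K$ (Section~\ref{sec:solver}).

\section{Partial Block Elimination via Couplings}\label{sec:step}

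Let $A$ be an Eulerian graph with positive degrees. Each vertex $w$ has an in-distribution $p^w(u)=A_{uw}/d_w$ and an out-distribution $q^w(v)=A_{wv}/d_w$. Let $\theta$ be a vector with entries in $[0,1]$ such that
\begin{equation}\label{eq:adm}
\theta_u+\theta_v\le1\quad\text{whenever }A_{uv}>0 .
\end{equation}
We will take $\theta=\frac12\one_F$ for an arbitrary set $F$, or $\theta=\one_F$ for a set with $A_{FF}=0$. For each $w$ with $\theta_w>0$, let $\pi^w$ be a \emph{coupling} of $p^w$ and $q^w$, that is, a distribution on pairs $(u,v)$ with these marginals. An \emph{elimination step} produces the graph
\begin{equation}\label{eq:step}
A'_{uv}=(1-\theta_u-\theta_v)A_{uv}+\sum_w\theta_wd_w\,\pi^w(u,v).
\end{equation}
It is nonnegative by~\eqref{eq:adm}. Row $u$ sums to $(1-\theta_u)d_u-\sum_v\theta_vA_{uv}+\sum_w\theta_wA_{uw}=(1-\theta_u)d_u$, and likewise for column $u$. So $A'$ is Eulerian with degrees $d'_u=(1-\theta_u)d_u$. Let $L'$ be its Laplacian. With $X=\Diag(\theta_w/d_w)$, define the \emph{lift} of a linear map $Z$ as
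\[
\textsc{Lift}(Z)=X+(I-XL)\,Z\,(I-LX).
\]
Applying the lift takes one application of $Z$ and time linear in the size of $A$.

\subsection{The Exact Step}

Let $A^*$ and $L^*$ be the result of~\eqref{eq:step} for the product couplings $\pi^w(u,v)=p^w(u)q^w(v)$. Then $A^*=A-DXA-AXD+AXA$ and the degree matrix is $D-DXD$, so
\[
L^*=L-LXL .
\]

\begin{lemma}\label{lem:exact}
If $Z$ is an $\eta$-solver for $L^*$, then $\textsc{Lift}(Z)$ is a $\sqrt2\,\eta$-solver for $L$.
\end{lemma}
\begin{proof}
Since $(I-LX)L=L^*$, we have $I-\textsc{Lift}(Z)L=(I-XL)(I-ZL^*)$. So it suffices to show, for all $x$ and $y$, that
\[
\nm{x}{L^*}^2\le2\nm{x}{L}^2\qquad\text{and}\qquad\nm{(I-XL)y}{L}\le\nm{y}{L^*}.
\]
By~\eqref{eq:energy},
\begin{equation}\label{eq:star}
2\nm{x}{L^*}^2=\sum_{u,v}(1-\theta_u-\theta_v)A_{uv}(x_u-x_v)^2+\sum_w\theta_wd_w\E_{u\sim p^w,\,v\sim q^w}(x_u-x_v)^2 ,
\end{equation}
where $u$ and $v$ are drawn independently. Using $(x_u-x_v)^2\le2(x_u-x_w)^2+2(x_w-x_v)^2$, the second sum is at most $2\sum_{u,v}(\theta_u+\theta_v)A_{uv}(x_u-x_v)^2$. By~\eqref{eq:adm}, the total is then at most $2\sum_{u,v}A_{uv}(x_u-x_v)^2=4\nm{x}{L}^2$. This is the first inequality.

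For the second, let $g=D^{-1}Ly$ and $z=XLy$, so that $z_u=\theta_ug_u$. By Cauchy--Schwarz and~\eqref{eq:adm},
\[
z\tp Lz\le\tfrac12\sum_{u,v}A_{uv}(\theta_u+\theta_v)(\theta_ug_u^2+\theta_vg_v^2)\le\sum_u\theta_ud_ug_u^2=z\tp Ly .
\]
Hence $\nm{y-z}{L}^2=y\tp L(y-z)-z\tp Ly+z\tp Lz\le y\tp L(y-z)=y\tp L^*y$.
\end{proof}

\subsection{The Sparsified Step}

A random pair $(u,v)$, or its distribution, has \emph{correlation at most $\delta$} if for all real functions $f,g$,
\[
|\Cov(f(u),g(v))|\le\delta\sqrt{\Var f(u)\,\Var g(v)} .
\]

\begin{lemma}\label{lem:step}
Suppose every $\pi^w$ has correlation at most $\delta\le1/4$. If $Z$ is an $\eta$-solver for $L'$ and $\eta\ge\delta$, then $\textsc{Lift}(Z)$ is a $12\eta$-solver for $L$.
\end{lemma}
\begin{proof}
The graphs $A'$ and $A^*$ have the same degrees, so
\[
y\tp(L^*-L')x=y\tp(A'-A^*)x=\sum_w\theta_wd_w\Cov_{(u,v)\sim\pi^w}(y_u,x_v).
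\]
By the hypothesis and Cauchy--Schwarz, this is at most
\[
\delta\Big(\sum_w\theta_wd_w\Var_{u\sim p^w}y_u\Big)^{1/2}\Big(\sum_w\theta_wd_w\Var_{v\sim q^w}x_v\Big)^{1/2}
\]
in absolute value. For independent $u,v$ we have $\E(x_u-x_v)^2\ge\Var x_u+\Var x_v$. So by~\eqref{eq:star}, the two sums are at most $2\nm{y}{L^*}^2$ and $2\nm{x}{L^*}^2$. Thus $L'$ is a $2\delta$-approximation of $L^*$. By Lemma~\ref{lem:transfer}, $Z$ is an $8\eta$-solver for $L^*$. Now apply Lemma~\ref{lem:exact} and $8\sqrt2<12$.
\end{proof}

\subsection{Sparse Couplings}

We build couplings in two stages, using the following lemma.

\begin{lemma}\label{lem:glue}
Let $(i,j)$ have correlation at most $\delta$. Suppose that, conditioned on $(i,j)$, the pair $(u,v)$ has correlation at most $\delta$, the law of $u$ depends only on $i$, and the law of $v$ depends only on $j$. Then $(u,v)$ has correlation at most $\delta$.
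\end{lemma}
\begin{proof}
Write $f=f(u)$ and $g=g(v)$. Then $\bar f=\E[f\mid i,j]$ is a function of $i$, and $\bar g=\E[g\mid i,j]$ is a function of $j$. By the law of total covariance and two uses of Cauchy--Schwarz,
\begin{align*}
|\Cov(f,g)|&\le|\Cov(\bar f,\bar g)|+\E|\Cov(f,g\mid i,j)|\\
&\le\delta\sqrt{\Var\bar f\,\Var\bar g}+\delta\sqrt{\E\Var(f\mid i,j)\,\E\Var(g\mid i,j)}\le\delta\sqrt{\Var f\,\Var g}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:coupling}
Fix a constant $\delta\in(0,1)$. Given a set $F$ and distributions $p,q$ with $s$ atoms in total, we can compute in $O(s)$ time a coupling $\pi$ of $p$ and $q$ with $O(s)$ atoms and correlation at most $\delta$, such that
\begin{enumerate}
\item[(i)] $\pi(u,F)\le p(u)q(F)$ and $\pi(F,v)\le p(F)q(v)$ for all $u,v\in F$;
\item[(ii)] $\pi(F,F)=0$ if $p(F),q(F)\le\delta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First ignore (i) and (ii). Let $h$ be the least perfect square with $h\ge s$. The alias method writes $p=\frac1h\sum_{i=1}^hP_i$ in $O(h)$ time, where each distribution $P_i$ has at most two atoms. To see this, pad $p$ with atoms of mass zero until it has $h$ atoms. While some atom has mass below $1/h$, set it aside together with enough mass from an atom above $1/h$ to total $1/h$. The remaining atoms always have average mass $1/h$, so at the end each of them has mass exactly $1/h$. Write $q=\frac1h\sum_{j=1}^hQ_j$ in the same way.

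Let $W$ be a constant power of the random walk matrix of the $h$-vertex graph in Fact~\ref{fact:expander}, chosen so that its norm on $\one^\perp$ is at most $\delta$. Draw $(i,j)$ with probability $W_{ij}/h$. This pair has uniform marginals, correlation at most $\delta$, and $O(h)$ possible values. Then draw $u\sim P_i$ and $v\sim Q_j$ independently. The law of $(u,v)$ is a coupling of $p$ and $q$ with $O(s)$ atoms, and its correlation is at most $\delta$ by Lemma~\ref{lem:glue}.

Now let $\alpha=p(F)$ and $\beta=q(F)$. Draw bits $i,j$ with means $\alpha,\beta$ as follows. If $\alpha,\beta\le\delta/2$, make the events $i=1$ and $j=1$ disjoint. Every function of a bit is affine, so the correlation is at most $\sqrt{\alpha\beta/((1-\alpha)(1-\beta))}\le\delta$. Otherwise, make the bits independent. Given $(i,j)$, draw $(u,v)$ from the coupling above, applied to $p$ conditioned on $\one_F(u)=i$ and to $q$ conditioned on $\one_F(v)=j$. Let $\pi$ be the law of $(u,v)$. Lemma~\ref{lem:glue} again bounds its correlation by $\delta$. In the disjoint case $\pi(F,F)=0$, which gives both (i) and (ii). In the independent case (i) holds with equality.
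\end{proof}

With these couplings, an elimination step takes linear time and increases the size of the graph by at most a constant factor. (Parallel edges are merged by bucket sort.)

\section{A Nearly-linear Time Solver}\label{sec:solver}

We fix the constants
\[
K=15,\qquad r=2^K,\qquad\delta=2^{1-r},\qquad t=22K .
\]
Since $(15/16)^{22}<1/4$ and $4(t(K+2)+1)=22444<r-2$, they satisfy
\begin{equation}\label{eq:const}
(15/16)^t\le r^{-2}\qquad\text{and}\qquad12^{\,t(K+2)+1}\,\delta\le1/2 .
\end{equation}

\subsection{Eliminating One Block}

Call a set $F$ \emph{$\rho$-light} if $p^w(F)\le\rho$ and $q^w(F)\le\rho$ for all $w\in F$. This is the row-column diagonal dominance of~\cite{CKKPPRS18}, with loops counted.

\begin{lemma}\label{lem:find}
In an Eulerian graph with $n$ vertices, no loops and no isolated vertices, a $\frac12$-light set of at least $n/16$ vertices can be found in linear time.
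\end{lemma}
\begin{proof}
Let $c_{uv}=p^u(v)+q^u(v)$, so that $\sum_{u,v}c_{uv}=2n$. Color the vertices one at a time with $8$ colors. Give $u$ the color that minimizes the sum of $c_{uv}+c_{vu}$ over the earlier vertices $v$ of that color. Then the sum of $c_{uv}$ over all monochromatic pairs is at most $2n/8$. So for at least $n/2$ vertices $u$, the sum of $c_{uv}$ over the vertices $v$ of the same color is at most $1/2$. At least $n/16$ of these vertices share a color, and they form a $\frac12$-light set.
\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{Round}(L)$}\label{alg:round}
Delete all loops, and then all isolated vertices\;
Find $F$ by Lemma~\ref{lem:find}\;
Perform $K+1$ steps~\eqref{eq:step} with $\theta=\frac12\one_F$, using the couplings of Lemma~\ref{lem:coupling}\;
Perform one such step with $\theta=\one_F$, delete $F$, and return the resulting Laplacian\;
\end{algorithm}

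\begin{lemma}\label{lem:round}
$\textsc{Round}$ runs in linear time and returns an Eulerian Laplacian on at most $15/16$ of the vertices, of size at most a constant times the input size. For $\eta\ge\delta$, lifting an $\eta$-solver for the output through the $K+2$ steps gives a $12^{K+2}\eta$-solver for the input.
\end{lemma}
\begin{proof}
Suppose $F$ is $\rho$-light before a step with $\theta=\frac12\one_F$. The first term of~\eqref{eq:step} vanishes on $F\times F$. So for $u\in F$, Lemma~\ref{lem:coupling}(i) gives
\[
A'(u,F)=\tfrac12\sum_{w\in F}d_w\pi^w(u,F)\le\tfrac12\sum_{w\in F}A_{uw}\,q^w(F)\le\tfrac12\rho^2d_u=\rho^2d'_u .
\]
The same bound holds for $A'(F,u)$, so $F$ is $\rho^2$-light after the step. After $K$ steps, $F$ is $2^{-r}$-light, and $2^{-r}=\delta/2$. By Lemma~\ref{lem:coupling}(ii), the next step leaves no edges or loops inside $F$. All degrees are still positive. Hence $\theta=\one_F$ satisfies~\eqref{eq:adm}, and the last step makes the vertices of $F$ isolated. The bounds on time and size hold because $K$ is a constant. The error bound is Lemma~\ref{lem:step} applied $K+2$ times.
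\end{proof}

\subsection{Construction of the Preconditioner and the Solver}

In Algorithm~\ref{alg:build}, $n$ always denotes the number of vertices of the original input. The recursion stops at $n^{1/3}$ vertices so that every oracle call succeeds with high probability in terms of $n$. The operator returned is stored as a procedure and is never multiplied out.

\begin{algorithm}[ht]
\caption{$\textsc{Build}(L)$}\label{alg:build}
\lIf{$L$ has at most $n^{1/3}$ vertices}{return $L^\dagger$}
$L_0\gets\textsc{Sparsify}(L,\delta)$\;
\lFor{$i=1,\dots,t$}{$L_i\gets\textsc{Round}(L_{i-1})$}
$Z\gets$ the map performing $r$ Richardson iterations for $L_t$ with the solver $\textsc{Build}(L_t)$\;
Lift $Z$ through the $t(K+2)$ elimination steps, from last to first, and return the result\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_j$ be the number of vertices at depth $j$ of the recursion, and let $J$ be the last depth. By Lemma~\ref{lem:round} and~\eqref{eq:const}, $n_j\le r^{-2j}n$. There are $O(\log n)$ oracle calls, each on more than $n^{1/3}$ vertices, so with high probability all of them succeed. We assume that they do.

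\medskip\noindent\textbf{Error.} We show by induction that $\textsc{Build}$ returns a $\frac12$-solver. This is clear at depth $J$. At any other depth, Lemma~\ref{lem:rich} shows that $Z$ is a $2^{-r}$-solver for $L_t$, and hence a $\delta$-solver. By Lemma~\ref{lem:round}, its lift is a $12^{t(K+2)}\delta$-solver for $L_0$. By Lemma~\ref{lem:transfer}, the lift is a $12^{t(K+2)+1}\delta$-solver for $L$, and this error is at most $1/2$ by~\eqref{eq:const}.

\medskip\noindent\textbf{Preprocessing.} At depth $j<J$, the graph $L_0$ and all graphs derived from it have size $O(\NS(n_j))$, because $t$ is a constant. By~\eqref{eq:growth} this is $O(r^{-2j}\NS(n))$. The rounds at depth $j$ and the oracle call at depth $j+1$ therefore cost $O(r^{-2j}\TS(\NS(n),n))$ together. The first oracle call costs $O(\TS(m,n))$, and the final pseudoinverse costs $O(n_J^3)=O(n)$. Summing over $j$ gives the stated bound.

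\medskip\noindent\textbf{Queries.} One application of $\textsc{Build}(L)$ applies the operator at depth $j$ at most $r^j$ times. For $j<J$, each application costs $O(r^{-2j}\NS(n))$ apart from its recursive calls. These costs sum to $O(\NS(n))$. Depth $J$ adds $O(r^Jn_J^2)$, and
\[
r^Jn_J^2=(r^J\sqrt{n_J})\cdot n_J^{3/2}\le\sqrt n\cdot\sqrt n=n .
\]
So our $\frac12$-solver can be applied in $O(\NS(n))$ time.

Given $b\perp\one$, run $\lceil\log_2(1/\eps)\rceil$ Richardson iterations for $L$ with this solver, each in time $O(m+\NS(n))$. Strong connectivity gives $b=L(L^\dagger b)$. By Lemma~\ref{lem:rich}, the output $x$ satisfies $\nm{x-L^\dagger b}{L}\le\eps\nm{L^\dagger b}{L}$, and $\nm{\cdot}{L}=\nm{\cdot}{U}$.
\end{proof}

Peng, Sachdeva, Zhang and Zhao~\cite[Theorem 1.2]{PSZZ26} proved that every $n$-vertex Eulerian graph has a $\delta$-approximation with $O(n/\delta^2)$ edges. Our bound on the query time does not involve $\TS$, so we obtain the following.

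\begin{corollary}\label{cor:linear}
Every $n$-vertex Eulerian Laplacian has a $\frac12$-solver that can be applied with $O(n)$ arithmetic operations. If the graph is strongly connected and this solver is given, each system can be solved to relative accuracy $\eps$ in time $O(m\log(2/\eps))$.
\end{corollary}

\begin{remark}
The term $m$ enters only through the outermost iteration. For constant $\eps$ it can be dropped: replace $L$ by an $(\eps/4)$-approximation during preprocessing, solve to error $\eps/8$, and apply Lemma~\ref{lem:transfer}.
\end{remark}

\appendix
\section{The Query Time on Dense Graphs}\label{sec:dense}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows why a query time of $n\log^{O(1)}n$ should not be claimed for dense graphs and $\eps=n^{-6}$.

Let $H$ be an unweighted undirected graph on $n\ge3$ vertices with Laplacian $L_H$, so $\nm{L_H}{2}\le n$. Put $\Pi=I-\one\one\tp/n$ and $L=\Pi+n^{-4}L_H$. Then $L$ is a strongly connected Eulerian Laplacian with polynomially bounded weights, and
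\[
\nm{L^\dagger-(\Pi-n^{-4}L_H)}{2}\le n^{-6}.
\]
Let $v\in\{0,1\}^n$, and let $x$ be an $\eps$-accurate solution for $b=\Pi v$. Since $L\succeq\Pi$, we have $\nm{\Pi x-L^\dagger b}{2}\le\eps\nm{L^\dagger b}{L}\le n^{-6}\sqrt n$. Therefore
\begin{equation}\label{eq:recover}
\nm{n^4(b-\Pi x)-L_Hv}{2}\le2n^{-3/2}<1/2 ,
\end{equation}
and rounding recovers $L_Hv$. Taking $H$ bipartite, the query time printed in~\cite{PS22} would thus multiply $n\times n$ Boolean matrices in $n^2\log^{O(1)}n$ time, even with the columns arriving online.

For linear query routines the obstruction is unconditional. Suppose that for every $H$ the query is answered by $g$ gates, each forming a linear combination of two earlier values, with wiring and coefficients that depend arbitrarily on $L$. The routine of~\cite{PS22} and ours both have this form. There are at most $(n+g)^{2g+n}$ wirings. For a fixed wiring, the entries of the computed matrix $Z$ are polynomials of degree at most $g$ in the $2g$ coefficients. By~\eqref{eq:recover}, the $k=\binom n2$ entries above the diagonal of $n^4(\Pi-\Pi Z\Pi)+\frac12\one\one\tp$ are nonzero, and their signs determine $H$. Warren's theorem~\cite{War68} states that $k$ real polynomials of degree at most $g$ in $\ell\le k$ variables take at most $(4egk/\ell)^\ell$ sign patterns without zeros. So either $2g>k$, or
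\[
2^k\le(n+g)^{2g+n}(2ek)^{2g}.
\]
In both cases $g=\Omega(n^2/\log n)$.

\end{document}
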